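\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]
\title{How Often Does the Elephant Come Home?\\Visits of Transient Reinforced Walks in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
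Consider a step-reinforced random walk on $\Z^d$ with centered bounded steps and reinforcement parameter $a\in(0,1)$. The elephant random walk is the nearest-neighbor example. We determine the tail of the total number $N$ of returns to the origin in every transient regime. For the elephant walk, with explicit constants $C$,
\[
 \Pp(N\geq k)\sim
 \begin{cases}
 Ck^{-(2a-1)},&d=1,\ a>1/2,\\
 1/(\pi k),&d=2,\ a=1/2,\\
 Ck^{a-3/4}\exp\{-2\sqrt{\pi(2a-1)k}\},&d=2,\ a>1/2.
 \end{cases}
\]
We prove these asymptotics for general step laws and arbitrary finite targets. The first answers a question of Trinas. For $d\geq3$, we show that $\Pp(N\geq k)^{1/k}$ converges. For the elephant walk the limit undergoes a phase transition: it equals P\'olya's return probability for weak memory and is strictly larger for strong memory. We also find the exact tail of the last visit to a finite set in all transient regimes.
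\end{abstract}

\section{Introduction}
A step-reinforced random walk $(S_n)$ on $\Z^d$ is built from a law $\mu$ and a parameter $a\in(0,1)$. With probability $a$, a new step copies a uniformly chosen earlier step. Otherwise it is a fresh sample from $\mu$. When $\mu$ is uniform on the $2d$ unit vectors, this is the Elephant Random Walk (ERW) of \citet{ST} and \citet{BL}, whose memory parameter $p$ satisfies $a=(2dp-1)/(2d-1)$; see \citet{Kursten}. The walk is diffusive for $a<1/2$, critical for $a=1/2$ and superdiffusive for $a>1/2$.

For centered bounded steps, transience holds exactly in the cases
\begin{equation}\label{eq:transient}
 d=1,\ a>1/2;\qquad d=2,\ a\geq1/2;\qquad d\geq3;
\end{equation}
see \citet{QinERW,QinSRRW}, and \citet{CL} for planar recurrence. Zeros of the recurrent ERW on the line were counted by \citet{Bertoin} and \citet{Fang}. For a transient walk, the two basic questions are when it returns for the last time and how many times it returns. \citet{Trinas} answered the first for the ERW on $\Z$, showed that the number of visits has infinite mean, and left its tail open. For the classical P\'olya urn, where exchangeability is available, both questions were studied by \citet{Jiang}. In higher dimensions there are rates of escape \citep{QinERW}, upper bounds on transition probabilities \citep{PQ} and laws of large numbers for the range \citep{QinCover}, but we know of no tail asymptotics for either quantity. We treat both in all the cases \eqref{eq:transient}.

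In what follows, $\mu$ is centered and its support $\EE$ is finite and generates the group $\Z^d$. The walk starts at $S_0=0$, and its first step has an arbitrary law on $\EE$. We fix a nonempty finite set $F\subset\Z^d$, write $\Sigma$ for the covariance matrix of $\mu$, and put
\[
 \delta=2a-1,\qquad \nu=|F|,\qquad \kappa=\{(2\pi)^d\det\Sigma\}^{-1/2}.
\]
The variables of interest are
\[
 N=\#\{n\geq1:S_n\in F\},\qquad T=\sup\{n\geq1:S_n\in F\},
\]
with $\sup\varnothing=0$. For $a>1/2$, the almost-sure limit of $S_n/n^a$ has a smooth density $f$ with $f(0)>0$. This is part of Proposition~\ref{prop:llt}; for the ERW, the density was studied by \citet{GLR}. The \emph{ordinary walk} has independent steps of law $\mu$, and $p_j(z)$ is its probability of moving by $z$ in $j$ steps.

On the line, a walk that is still returning at time $n$ has made about $\sqrt n$ visits, so the tail of $N$ can be guessed from that of $T$. The superdiffusive plane behaves differently. A visit as late as $e^u$ costs roughly $e^{-\delta u}$, and a visit at that time is the final one with probability about $1/(\kappa\nu u)$. Minimizing $\delta u+k/(\kappa\nu u)$ suggests a stretched exponential. Our main theorem confirms this and gives the polynomial correction and the constant.

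\begin{theorem}\label{thm:low}
The following hold as $k\to\infty$.
\begin{enumerate}
\item[(i)] Let $d=1$ and $a>1/2$, and let $\sigma^2$ be the variance of $\mu$. Then
\[
 \Pp(N\geq k)\sim\sigma f(0)\sqrt{\frac8{\pi\delta}}\;m_\delta\left(\frac{\nu}{\sigma k}\right)^{\delta},
\]
where $m_\delta\in(0,\infty)$ is given by
\begin{equation}\label{eq:mdelta}
 m_\delta=\lim_{n\to\infty}n^{\delta/2}\prod_{i=1}^n\frac{\varphi(i)}{\varphi(i+\delta)},\qquad
 \varphi(s)=\sqrt{2\delta}\,\frac{\Gamma(1+\frac s{2\delta})}{\Gamma(\frac12+\frac s{2\delta})}.
\end{equation}
\item[(ii)] Let $d=2$ and $a=1/2$. Then $\Pp(N\geq k)\sim\kappa\nu/k$.
\item[(iii)] Let $d=2$ and $a>1/2$, and put $u_k=\sqrt{k/(\kappa\nu\delta)}$. Then
\[
 \Pp(N\geq k)\sim\frac{f(0)\sqrt{\pi/\delta}}{\kappa\,\Gamma(1+\delta)}
 \exp\left\{\delta\left(\frac{b_F}\kappa-\gamma-\frac1{2\kappa\nu}\right)\right\}
 u_k^{\delta-1/2}e^{-2\delta u_k},
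\]
where $\gamma$ is Euler's constant and
\[
 b_F=\lim_{J\to\infty}\Bigl\{\nu^{-2}\sum_{x,y\in F}\sum_{j=0}^Jp_j(y-x)-\kappa\log J\Bigr\}.
\]
\end{enumerate}
\end{theorem}

For the planar ERW and $F=\{0\}$, we have $\kappa=1/\pi$, and $b_F=(\gamma+\log8)/\pi$ by the expansion of Landau's constants in \citet{Watson}. The tail is therefore $1/(\pi k)$ at $p=5/8$. For $p>5/8$, with $\delta=(8p-5)/3$, it is
\[
 \Pp(N\geq k)\sim\frac{\pi^{3/2}f(0)\,(8e^{-\pi/2})^\delta}{\sqrt\delta\,\Gamma(1+\delta)}
 \left(\frac{\pi k}\delta\right)^{a-3/4}e^{-2\sqrt{\pi\delta k}}.
\]

For $d\geq3$, let $\rho_0$ be the probability that the ordinary walk returns to its starting point. At late times the reinforced walk is locally close to the ordinary one, so one might expect the exponential rate $\rho_0$ for every $a$. This fails for strong memory, because the elephant can train itself to follow a single axis.

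\begin{theorem}\label{thm:high}
Let $d\geq3$ and $F=\{0\}$. The limit $\rho(a)=\lim_k\Pp(N\geq k)^{1/k}$ exists and belongs to $[\rho_0,1)$. For the ERW,
\[
 \rho(a)=\rho_0\quad\text{if }a\leq\frac1{16d},\qquad\qquad
 \rho(a)\geq1-\sqrt{1-\Bigl(a+\frac{1-a}d\Bigr)^2}\quad\text{for all }a.
\]
In particular, for the ERW, $\rho(a)\to1$ as $a\uparrow1$ and $\rho$ is not analytic on $(0,1)$.
\end{theorem}

The lower bound exceeds $\rho_0$ when $a^2\geq2\rho_0$. Since $\rho_0\sim1/(2d)$, in high dimensions this transition takes place well inside the diffusive regime.

To describe the last visit, set
\begin{equation}\label{eq:pbar}
 \bar p_n=\begin{cases}
 \kappa\,(|\delta|/n)^{d/2},&a<1/2,\\
 \kappa\,\{n\log(n+1)\}^{-d/2},&a=1/2,\\
 f(0)\,n^{-ad},&a>1/2.
 \end{cases}
\end{equation}
For $d\geq3$, let $e_F(y)$ be the probability that the ordinary walk started at $y$ avoids $F$ at all positive times, and let $\operatorname{cap}(F)=\sum_{y\in F}e_F(y)$.

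\begin{theorem}\label{thm:last}
As $n\to\infty$,
\[
 \Pp(T\geq n)\sim\begin{cases}
 \sigma f(0)\sqrt{8/(\pi\delta)}\;n^{-\delta/2},&d=1,\ a>1/2,\\
 1/\log n,&d=2,\ a=1/2,\\
 f(0)/(\kappa\delta\,n^{\delta}\log n),&d=2,\ a>1/2,\\
 \operatorname{cap}(F)\sum_{m\geq n}\bar p_m,&d\geq3.
 \end{cases}
\]
\end{theorem}

For the ERW, the first line is the tail found in \citet[Theorem 1.1]{Trinas}. That proof uses Brownian hitting probabilities and the fact that a nearest-neighbor path cannot jump over a site. Neither is available in higher dimensions.

Our proofs rest on a local limit theorem (LLT) that holds conditionally on the past. It lets us compute expected weighted sums over future visits. A weight whose expected sum is close to one converts hitting probabilities into first moments. This gives Theorem~\ref{thm:last} and, with the moment method of \citet{DK}, parts (i) and (ii) of Theorem~\ref{thm:low}. Part (iii) needs much greater precision, since errors accumulate over $k$ visits. The main observation is that the planar Green operator, written in logarithmic time, can be diagonalized up to a polynomially small error. The diagonalizing kernel is a fractional convolution power of the Gumbel law. The Dickman subordinator plays a comparable role for the zeros of the ordinary planar walk \citep{CSZ}.

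Section~\ref{sec:model} contains the local estimates, and Section~\ref{sec:last} proves Theorem~\ref{thm:last}. Theorem~\ref{thm:low} is proved in Sections~\ref{sec:power} and~\ref{sec:plane}, and Theorem~\ref{thm:high} in Section~\ref{sec:high}. Appendix~\ref{app} supplies a Fourier bound, the product formula \eqref{eq:mdelta} and two properties of the diagonalizing kernel.

\section{The model and its local estimates}\label{sec:model}
Let $X_1,X_2,\ldots$ be the steps, $\F_n=\sigma(X_1,\ldots,X_n)$, and $\mu_n$ the empirical law of the first $n$ steps. Then
\begin{equation}\label{eq:transition}
 \Pp(X_{n+1}=e\mid\F_n)=q_n(e):=(1-a)\mu(e)+a\mu_n(e).
\end{equation}
Write $\zeta_n=n(\mu_n-\mu)\in\R^{\EE}$ and $\Delta_n=|\zeta_n|/n$, with the Euclidean norm, and let $N_n=\#\{1\leq j\leq n:S_j\in F\}$. Positive constants $c,C$ may vary from line to line. They depend only on $a,\mu,F$ and the law of $X_1$, unless indicated otherwise.

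For $1\leq m\leq n$, define
\[
 \Pi_{m,n}=\prod_{i=m}^{n-1}\Bigl(1+\frac ai\Bigr),\qquad
 v(m,n)=\int_m^n\Bigl(\frac ns\Bigr)^{2a}\dd s=n\,\frac{(n/m)^\delta-1}\delta,
\]
where the last expression means $n\log(n/m)$ if $\delta=0$. We use the same formula for $v$ at real arguments. Note that $v(m,n)\geq n-m$, $\Pi_{m,n}\leq n/m$ and $\Pi_{m,n}=(n/m)^ae^{O(1/m)}$. Hence, for $n>m$,
\begin{equation}\label{eq:products}
 \sum_{l=m+1}^n\Pi_{l,n}^2=v(m,n)e^{O(1/m)},\qquad
 \Pi_{m,n}^2\leq\frac{Cv(m,n)}{m\wedge(n-m)}.
\end{equation}
Fix $\eps=(1-a)/4$. A time $n$ is \emph{good} if $\Delta_n\leq n^{-\eps}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:empirical}
For $n\geq m\geq1$ and $\eta>0$,
\[
 \E[\Delta_n\mid\F_m]\leq\Delta_m+Cm^{-1/2},\quad
 \Pp(n\text{ is bad})\leq Ce^{-cn^{2\eps}},\quad
 \Pp(\Delta_n>\eta)\leq C_\eta e^{-c_\eta n}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:transition}, the vectors $D_{l+1}=\zeta_{l+1}-(1+a/l)\zeta_l$ are bounded martingale differences, and
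\[
 \zeta_n=\Pi_{m,n}\zeta_m+\sum_{l=m+1}^n\Pi_{l,n}D_l,\qquad \sum_{l=m+1}^n\Pi_{l,n}^2\leq\frac{n^2}m.
\]
Orthogonality gives the first bound. For the second, apply Azuma's inequality with $m=1$, using $v(1,n)\leq Cn^{1+a}$ and $\Pi_{1,n}=o(n^{1-\eps})$. For the third, take $m=\lceil\eta'n\rceil$. If $\eta'$ is small and $n$ is large, then $|\Pi_{m,n}\zeta_m|\leq Cn(m/n)^{1-a}\leq\eta n/2$, and Azuma's inequality gives the bound $Ce^{-c\eta^2m}$.
\end{proof}

Since $\Delta_{m+i}\leq\Delta_m+Ci/m$, coupling one step at a time gives
\begin{equation}\label{eq:coupling}
 \bigl\|\Pp((X_{m+1},\ldots,X_{m+j})\in\cdot\mid\F_m)-\mu^{\otimes j}\bigr\|_{\rm TV}\leq Cj(\Delta_m+j/m).
\end{equation}

We next account for periodicity. The differences of points of $\EE$ generate a lattice $\mathbb L$ of finite index $r$ in $\Z^d$. Fix $e_0\in\EE$, so that $S_n\in ne_0+\mathbb L$, and put
\[
 \chi_n(y)=r\,\ind_{\{y\in ne_0+\mathbb L\}}.
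\]
The class of $e_0$ generates $\Z^d/\mathbb L$. Thus $n\mapsto\chi_n(y)$ has period $r$ and mean one. Let $\|\theta\|$ be the distance from $\theta\in\R^d$ to the dual lattice $\mathbb L^*=\{\theta:\theta\cdot\mathbb L\subset2\pi\Z\}$.

\begin{lemma}\label{lem:fourier}
For $n>m\geq1$ and $\theta\in\R^d$,
\[
 \bigl|\E[e^{i\theta\cdot S_n}\mid\F_m]\bigr|\leq C\exp\bigl\{-c\,(v(m,n)\|\theta\|^2)^{1/3}\bigr\}.
\]
\end{lemma}
The proof is in Appendix~\ref{app}. For the ERW on $\Z$, unconditional LLTs are known; see \citet{TV}, \citet{MT} and the references there. We need the following version.

\begin{proposition}\label{prop:llt}
Let $n>m\geq1$. For every history and every $y\in\Z^d$,
\begin{equation}\label{eq:upper}
 \Pp(S_n=y\mid\F_m)\leq Cv(m,n)^{-d/2}.
\end{equation}
If $m$ is good, $S_m\in F$ and $y\in F$, then
\begin{equation}\label{eq:cllt}
 \Pp(S_n=y\mid\F_m)=\kappa\,v(m,n)^{-d/2}\bigl\{\chi_n(y)+O\bigl((m\wedge(n-m))^{-\eps/2}\bigr)\bigr\}.
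\end{equation}
If $a>1/2$, then $S_n/n^a$ converges almost surely, and the limit has a smooth density $f$ with $f(0)>0$. For every $a$ and every fixed $y$,
\begin{equation}\label{eq:llt}
 \Pp(S_n=y)=\bar p_n\{\chi_n(y)+o(1)\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal V$ be the Voronoi cell of the origin in $\mathbb L^*$. On $\mathcal V$ we have $\|\theta\|=|\theta|$, and Fourier inversion reads
\begin{equation}\label{eq:inversion}
 \Pp(S_n=y\mid\F_m)=\frac{\chi_n(y)}{(2\pi)^d}\int_{\mathcal V}e^{-i\theta\cdot y}\,\E[e^{i\theta\cdot S_n}\mid\F_m]\dd\theta.
\end{equation}
Lemma~\ref{lem:fourier} now gives \eqref{eq:upper}.

Write $v=v(m,n)$ and $\eta=\Delta_m+(m\wedge(n-m))^{-1/2}$. We have
\[
 S_n=\Pi_{m,n}S_m+\sum_{l=m+1}^n\Pi_{l,n}D'_l,\qquad D'_l=X_l-\frac{aS_{l-1}}{l-1}.
\]
The $D'_l$ are bounded martingale differences with conditional covariance $\Sigma+O(\Delta_{l-1})$. Hence, for $t\in\R^d$,
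\[
 \bigl|\E[e^{it\cdot D'_l}\mid\F_{l-1}]-e^{-t\cdot\Sigma t/2}\bigr|\leq C(|t|^2\Delta_{l-1}+|t|^3).
\]
Apply this with $t=\Pi_{l,n}\xi/\sqrt v$, successively for $l=n,n-1,\ldots,m+1$. Summing the errors by \eqref{eq:products} and Lemma~\ref{lem:empirical} gives
\[
 \bigl|\E[e^{i\xi\cdot(S_n-\Pi_{m,n}S_m)/\sqrt v}\mid\F_m]-e^{-\xi\cdot\Sigma\xi/2}\bigr|\leq C\eta(1+|\xi|^3).
\]
For $\xi\in\sqrt v\,\mathcal V$, the left side is also at most $Ce^{-c|\xi|^{2/3}}$. Insert the geometric mean of the two bounds in \eqref{eq:inversion}. The Gaussian integral outside $\sqrt v\,\mathcal V$ is $O(e^{-cv})$. With $Q(z)=z\cdot\Sigma^{-1}z$, we obtain
\begin{equation}\label{eq:full}
 \Bigl|v^{d/2}\Pp(S_n=y\mid\F_m)-\kappa\chi_n(y)e^{-Q(y-\Pi_{m,n}S_m)/(2v)}\Bigr|\leq C\eta^{1/2}.
\end{equation}
If $y$ and $S_m$ are bounded, the exponent is $O(1/(m\wedge(n-m)))$ by \eqref{eq:products}. This proves \eqref{eq:cllt}.

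Suppose $a\leq1/2$. For fixed $m$, we have $\Pi_{m,n}^2/v\to0$ and $\kappa v^{-d/2}\sim\bar p_n$. Take expectations in \eqref{eq:full}, let $n\to\infty$, and then let $m\to\infty$. This proves \eqref{eq:llt}.

Suppose $a>1/2$. The martingale $S_n/\Pi_{1,n}$ is bounded in $L^2$, so $S_n/n^a$ converges. Since $v(1,n)\asymp n^{2a}$, Lemma~\ref{lem:fourier} bounds the characteristic function of the limit by $Ce^{-c|\xi|^{2/3}}$. The limit thus has a smooth density, and dominated convergence in \eqref{eq:inversion} gives \eqref{eq:llt}. Finally, for each large $m$, rounding the numbers $m\mu(e)$ produces a history of positive probability with $|\zeta_m|\leq C$, and hence $|S_m|\leq C$. For such a history and $n\geq2m$ divisible by $r$, \eqref{eq:full} gives $\Pp(S_n=0\mid\F_m)\geq cv(m,n)^{-d/2}$. Therefore $f(0)>0$.
\end{proof}

\section{The tail of the last visit}\label{sec:last}
From now on \eqref{eq:transient} holds. The \emph{potential} of a nonnegative function $g(n,y)$ is
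\[
 Ug(m)=\E\Bigl[\sum_{n\geq m}g(n,S_n)\ind_{\{S_n\in F\}}\Bigm|\F_m\Bigr].
\]
For a transient Markov chain, the escape probability has potential one on $F$. An approximate substitute is
\begin{equation}\label{eq:escape}
 g_*(n,y)=\frac{\sqrt\delta}{\pi\kappa\nu\sqrt n}\quad(d=1),\qquad
 \frac1{\kappa\nu\log(n+1)}\quad(d=2),\qquad e_F(y)\quad(d\geq3).
\end{equation}

\begin{lemma}\label{lem:escape}
The potential $Ug_*(m)$ is bounded, uniformly in $m$ and in the history. It tends to one as $m\to\infty$, uniformly over histories for which $m$ is good and $S_m\in F$.
\end{lemma}
\begin{proof}
If $d\geq3$, the term of index $n=m+j$ is at most $C(1+j)^{-3/2}$ by \eqref{eq:upper}. By \eqref{eq:coupling} and dominated convergence, the limit on $\{S_m=x\}$ is $\sum_{j\geq0}\sum_{y\in F}p_j(y-x)e_F(y)$. This equals one, by decomposing the ordinary walk at its last visit to $F$.

If $d=1$, comparison of a decreasing sum with an integral gives
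\[
 \sum_{n>m}\frac1{\sqrt{n\,v(m,n)}}\longrightarrow\sqrt\delta\int_1^\infty\frac{\dd t}{t\sqrt{t^\delta-1}}=\frac\pi{\sqrt\delta}.
\]
If $d=2$, then $1/v(m,n)=1/(n-m)+O(1/m)$ for $n\leq2m$, and $v(m,n)\geq n\log(n/m)$ for all $n>m$. Hence
\[
 \sum_{m<n\leq2m}\frac1{v(m,n)\log(n+1)}\longrightarrow1,\qquad
 \sum_{n>2m}\frac1{v(m,n)\log(n+1)}=O\Bigl(\frac{\log\log m}{\log m}\Bigr).
\]
In both dimensions, boundedness follows from \eqref{eq:upper}. The summands decrease in $n$ and the first tends to zero. We may therefore discard any fixed number of them, apply \eqref{eq:cllt} to the others, and replace $\chi_n(y)$ by its mean. The constants in \eqref{eq:escape} make the limit one.
\end{proof}

\begin{proposition}\label{prop:hitting}
For integers $n,k\geq1$ with $n\vee k\to\infty$,
\[
 \Pp(T\geq n,\,N\geq k)=(1+o(1))\sum_{m\geq n}\E[g_*(m,S_m);\,S_m\in F,\,N_m\geq k]+O\bigl(e^{-(n\vee k)^\eps}\bigr).
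\]
\end{proposition}
\begin{proof}
Let $\tau$ be the first $m\geq n$ with $S_m\in F$ and $N_m\geq k$. The event on the left is $\{\tau<\infty\}$, and the sum on the right is $\E[Ug_*(\tau);\tau<\infty]$. Since $\tau\geq n\vee k$, Lemma~\ref{lem:empirical} bounds the probability that $\tau$ is finite and bad by the stated error. On the event that $\tau$ is finite and good, use Lemma~\ref{lem:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
Take $k=1$ and use \eqref{eq:llt}. The summands are regularly varying, apart from the periodic factor, so
\[
 \Pp(T\geq n)\sim\sum_{m\geq n}\bar p_m\sum_{y\in F}g_*(m,y).
\]
Now substitute \eqref{eq:pbar} and \eqref{eq:escape}, with $\kappa=1/(\sigma\sqrt{2\pi})$ when $d=1$.
\end{proof}

\section{Visits on the line and in the critical plane}\label{sec:power}
We treat parts (i) and (ii) of Theorem~\ref{thm:low} together. Put
\[
 \begin{array}{llll}
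 s_n=\nu\sqrt n/\sigma,&\alpha=\delta,&\beta_j=\varphi(1)\cdots\varphi(j)/j!&\quad\text{in case (i)},\\[2pt]
 s_n=\kappa\nu\log(n+1),&\alpha=1,&\beta_j=1&\quad\text{in case (ii)},
 \end{array}
\]
with $\beta_0=1$. Theorem~\ref{thm:last} states that $\Pp(T\geq n)\sim C_*s_n^{-\alpha}$, where
\begin{equation}\label{eq:Cstar}
 C_*=\sigma f(0)\sqrt{8/(\pi\delta)}\,(\nu/\sigma)^\delta\quad\text{in case (i)},\qquad C_*=\kappa\nu\quad\text{in case (ii)}.
\end{equation}

\begin{lemma}\label{lem:bridge}
There is a nonnegative variable $\Lambda$, unique in law, with $\E[\Lambda^j]=j!\,\beta_j$ for all $j\geq0$. Let $y\in F$, and let $n\to\infty$ with $\chi_n(y)>0$. Conditionally on $S_n=y$, the ratio $N_n/s_n$ converges to $\Lambda$ in distribution and with all moments.
\end{lemma}
\begin{proof}
We show by induction on $j$ that, for all $y\in F$,
\begin{equation}\label{eq:kac}
 \E\left[\binom{N_{n-1}}j;\,S_n=y\right]=\bar p_ns_n^j\{\beta_j\chi_n(y)+o(1)\}.
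\end{equation}
For $j=0$ this is \eqref{eq:llt}. For $j\geq1$, sorting the sets of $j$ visits by their largest element shows that the left side is
\[
 \sum_{m=1}^{n-1}\E\left[\binom{N_{m-1}}{j-1}\Pp(S_n=y\mid\F_m);\,S_m\in F\right].
\]
Set $W_m=\bar p_ms_m^{j-1}v(m,n)^{-d/2}$. By induction and \eqref{eq:upper}, the $m$th term is $O(W_m)$. The event that $m$ is bad contributes at most $Cm^{j-1}e^{-cm^{2\eps}}v(m,n)^{-d/2}$ to it. By \eqref{eq:cllt}, as $m\wedge(n-m)\to\infty$, the $m$th term is therefore
\[
 \kappa W_m\Bigl\{\beta_{j-1}\chi_n(y)\sum_{x\in F}\chi_m(x)+o(1)\Bigr\}.
\]
In the same limit $W_{m+1}/W_m\to1$, so the periodic sum over $x$ can be replaced by its mean $\nu$. Terms with $m\wedge(n-m)$ bounded contribute $o(\bar p_ns_n^j)$. It remains to check that
\[
 \frac{\kappa\nu}{\bar p_ns_n^j}\sum_{m<n}W_m\longrightarrow\frac{\beta_j}{\beta_{j-1}}.
\]
In case (i), the left side is a Riemann sum with limit
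\begin{equation}\label{eq:beta}
 \sqrt{\frac\delta{2\pi}}\int_0^1\frac{t^{j/2-1}}{\sqrt{1-t^\delta}}\dd t=\frac{\varphi(j)}j.
\end{equation}
In case (ii), the terms $m>n/2$ contribute
\[
 \frac{1+o(1)}{\log n}\sum_{n/2<m<n}\frac1{m\log(n/m)}\longrightarrow1.
\]
The other terms contribute at most $\sum_{m\leq n/2}\{m\log(m+1)\log(n/m)\}^{-1}$, which is $O(\log\log n/\log n)$. This proves \eqref{eq:kac}.

Since $s_n\to\infty$, the conditional moments of $N_n/s_n$ converge to $j!\,\beta_j$. Because $\varphi(s)\sim\sqrt s$, the series $\sum_j\beta_jt^j$ has a positive radius of convergence in both cases. The method of moments completes the proof.
\end{proof}

In case (ii), $\Lambda$ is standard exponential. In case (i), Appendix~\ref{app} shows that
\begin{equation}\label{eq:fractional}
 \E[\Lambda^\delta]=m_\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:low}(i) and (ii)]
Here $g_*(m,y)=g_*(m)$ does not depend on $y$. Let $\mathfrak m_k$ be the measure that puts mass $k^\alpha g_*(m)\Pp(S_m\in F)$ at $s_m/k$, for each $m\geq1$. By the proof of Theorem~\ref{thm:last},
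\[
 \mathfrak m_k[s,\infty)\longrightarrow C_*s^{-\alpha},\qquad \mathfrak m_k[s,\infty)\leq Cs^{-\alpha},\qquad s>0.
\]
Apply Proposition~\ref{prop:hitting} with $n=1$. Up to negligible errors, $k^\alpha\Pp(N\geq k)$ is the integral against $\mathfrak m_k$ of the function whose value at $s=s_m/k$ is $\Pp(N_m\geq k\mid S_m\in F)$.

By Lemma~\ref{lem:bridge}, this value is at most $Cs^2$. Hence $(0,\eta)$ contributes $O(\eta^{2-\alpha})$ to the integral. On an interval $[s',s'']\subset(0,\infty)$, the same lemma places the value between $\Pp(s'\Lambda>1)-o(1)$ and $\Pp(s''\Lambda\geq1)+o(1)$. Taking finer and finer partitions of $[\eta,1/\eta]$ and letting $\eta\downarrow0$, we obtain
\[
 k^\alpha\Pp(N\geq k)\longrightarrow C_*\int_0^\infty\Pp(s\Lambda\geq1)\,\alpha s^{-\alpha-1}\dd s=C_*\E[\Lambda^\alpha].
\]
The constants are given by \eqref{eq:Cstar} and \eqref{eq:fractional}.
\end{proof}

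\section{Visits in the superdiffusive plane}\label{sec:plane}
Let $d=2$ and $a>1/2$. We first expand the potential with a polynomially small error. We then diagonalize its leading part, which produces functions that are almost harmonic along successive visits. Laplace's method finishes the proof.

The classical lattice LLT \citep[Section 22]{BR} gives $p_j(z)=\kappa\chi_j(z)/j+O(j^{-3/2})$ for fixed $z$. Hence there is a matrix $B$, indexed by $F$, such that
\begin{equation}\label{eq:B}
 \sum_{j=0}^Jp_j(y-x)=\kappa\log J+B(x,y)+O(J^{-1/2}).
\end{equation}
The average of its entries is $b_F$. Define
\[
 \mathcal AG(u)=(u-\log\delta)G(u)+\int_0^\infty\{G(u+s)-G(u)\}\frac{\delta\dd s}{e^{\delta s}-1}.
\]

\begin{lemma}\label{lem:green}
There is $\eps'>0$ with the following property. Let $m$ be good, $S_m=x\in F$, $y\in F$ and $u=\log m$. Let $G$ be continuously differentiable, with $|G(u+s)|+|G'(u+s)|\leq W(s)$ for $s\geq0$. Assume that $W$ is nondecreasing and that $\|W\|_\delta:=\int_0^\infty e^{-\delta s}W(s)\dd s$ is finite. Then
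\[
 \sum_{n\geq m}\Pp(S_n=y\mid\F_m)G(\log n)=B(x,y)G(u)+\kappa\mathcal AG(u)+O(m^{-\eps'}\|W\|_\delta).
\]
\end{lemma}
\begin{proof}
Call an error negligible if it has the stated form for some $\eps'>0$ depending only on $a$. Monotonicity gives $W(1)\leq C\|W\|_\delta$. Put $J=\lfloor m^{\eps/4}\rfloor$.

For $0\leq j\leq J$, we have $G(\log(m+j))=G(u)+O(W(1)J/m)$. By \eqref{eq:coupling}, we also have $\Pp(S_{m+j}=y\mid\F_m)=p_j(y-x)+O(Jm^{-\eps})$. By \eqref{eq:B}, these terms sum to $\{\kappa\log J+B(x,y)\}G(u)$, with a negligible error.

For the remaining terms, put $h(t)=G(\log t)/v(m,t)$. Splitting at $2m$ gives
\begin{equation}\label{eq:Wsum}
 \sum_{n>m}\frac{W(\log(n/m))}{v(m,n)}\leq C\|W\|_\delta\log(m+1),
\end{equation}
and the same bound holds for the integral over $[m+1,\infty)$. By \eqref{eq:cllt}, the remaining terms therefore sum to $\kappa\sum_{n>m+J}\chi_n(y)h(n)$, with a negligible error. Since $\partial_tv(m,t)=1+2av(m,t)/t$,
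\[
 |h'(t)|\leq\frac{C\,W(\log(t/m))}{J\,v(m,t)},\qquad t\geq m+J.
\]
Comparing sum and integral over each period of $\chi_n(y)$, we may replace the last sum by
\[
 \int_{m+J}^\infty h(t)\dd t=\int_\eta^\infty G(u+s)\frac{\delta\dd s}{e^{\delta s}-1},\qquad\eta=\log(1+J/m).
\]
Finally,
\[
 \int_\eta^\infty\frac{\delta\dd s}{e^{\delta s}-1}=-\log(1-e^{-\delta\eta})=u-\log\delta-\log J+O(J/m),
\]
and the interval $(0,\eta)$ contributes $O(\eta W(1))$ to the integral in $\mathcal AG(u)$. The terms containing $\log J$ cancel.
\end{proof}

Let $Z_1,Z_2,\ldots$ be independent gamma variables with shape $\delta$ and scale one, and set
\[
 Y=-\log\delta+\sum_{i\geq1}\frac{Z_i-\delta}{\delta i}.
\]
The series converges in $L^2$. The Weierstrass product gives $\E[e^{tY}]=(\delta e^\gamma)^{-t}\Gamma(1-t/\delta)^\delta$ for $t<\delta$. Up to a shift, the law of $\delta Y$ is thus the $\delta$th convolution power of the Gumbel law. Averaging over $Y$ turns $\mathcal A$ into a multiplication operator.

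\begin{lemma}\label{lem:Y}
Let $\omega$ be a bounded function with a bounded continuous derivative, and let $G(u)=\E[\omega(u+Y)]$. Then
\begin{equation}\label{eq:diagonal}
 \mathcal AG(u)=\E[(u+Y)\,\omega(u+Y)].
\end{equation}
Moreover, with $c_\delta=e^{-\gamma\delta}/\Gamma(1+\delta)$,
\begin{equation}\label{eq:Ytail}
 \Pp(Y>t)\sim c_\delta\,t^{\delta-1}e^{-\delta t},\qquad t\to\infty.
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app}.

Let $\ind$ denote the all-ones vector on $F$. The matrix $\kappa\ind\ind^{\mathsf T}$ has the simple eigenvalue $\kappa\nu$. Analytic perturbation in $1/z$ shows that, for large $z$, the matrix $\kappa z\ind\ind^{\mathsf T}+B$ has a real eigenvalue $\lambda(z)$ and a right eigenvector $w_z$ such that
\begin{equation}\label{eq:eigen}
 \lambda(z)=\nu(\kappa z+b_F)+O(1/z),\qquad w_z(x)=1+O(1/z),\qquad\sum_{x\in F}w_z(x)=\nu.
\end{equation}
Also $\lambda'(z)\to\kappa\nu$ and $\partial_zw_z\to0$. Choose $z_0>0$ so that $\lambda\geq2$, $\lambda'>0$ and $1/2\leq w_z\leq2$ on $[z_0,\infty)$. Let $\psi$ be smooth and nondecreasing, equal to zero on $(-\infty,z_0]$ and to one on $[z_0+1,\infty)$. For $j\geq1$, define
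\[
 \omega_j(z)=\psi(z)\Bigl(1-\frac1{\lambda(z)}\Bigr)^{j-1},\qquad H_j(u,x)=\E[\omega_j(u+Y)\,w_{u+Y}(x)],
\]
\[
 G_j(u,x)=H_j(u,x)-H_{j+1}(u,x)=\E\left[\frac{\omega_j(u+Y)\,w_{u+Y}(x)}{\lambda(u+Y)}\right].
\]
All integrands are taken to be zero where $\psi$ vanishes. Write $g_j(n,x)=G_j(\log n,x)$. Informally, $H_j$ is the tail of a geometric variable with the random mean $\lambda(u+Y)$.

\begin{lemma}\label{lem:harmonic}
If $m$ is good, $S_m=x\in F$ and $j\geq1$, then
\begin{equation}\label{eq:harmonic}
 Ug_j(m)=H_j(\log m,x)\{1+O(j^2m^{-\eps'})\}.
\end{equation}
For every history, $Ug_j(m)\leq C\log(m+1)$. For all large $j$, uniformly in $u\geq0$ and $x\in F$,
\begin{equation}\label{eq:regular}
 G_{j+1}\leq G_j\leq e^{C/\sqrt j}G_{j+1},\qquad|\partial_uG_j|\leq CjG_j.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:diagonal} and the eigenvalue equation, we have the exact identity
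\[
 \sum_{y\in F}\bigl\{B(x,y)G_j(u,y)+\kappa\,\mathcal AG_j(\cdot,y)(u)\bigr\}=H_j(u,x).
\]
To prove \eqref{eq:harmonic}, it remains to bound the error in Lemma~\ref{lem:green}. Put $h_j(u)=\E[\omega_j(u+Y)]$, which is within a factor two of $H_j(u,x)$. From \eqref{eq:Ytail},
\[
 \Pp(Y>t-s)\leq C(1+s)e^{\delta s}\,\Pp(Y>t),\qquad t\in\R,\ s\geq0.
\]
Since $\omega_j$ is nondecreasing, $h_j(u)=\int\Pp(Y>z-u)\dd\omega_j(z)$ satisfies $h_j(u+s)\leq C(1+s)e^{\delta s}h_j(u)$. Restricting to $Y>z_0+1+\sqrt j$ gives $h_j(u)\geq e^{-C\sqrt j}$ for $u\geq0$.

The function $z\mapsto\omega_j(z)w_z(y)/\lambda(z)$ and its derivative are bounded in absolute value by $Cj\,\omega_j(z+1)$. Lemma~\ref{lem:green} therefore applies to $G_j(\cdot,y)$ with
\[
 W(s)=Cj\min\{1,(1+s)e^{\delta s}h_j(u)\}.
\]
Splitting the integral at $s=\delta^{-1}|\log h_j(u)|$ gives
\[
 \|W\|_\delta\leq Cj\,h_j(u)\{1+|\log h_j(u)|\}^2\leq Cj^2h_j(u).
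\]
This proves \eqref{eq:harmonic}. The bound for arbitrary histories follows from $G_j\leq1$, \eqref{eq:upper} and \eqref{eq:Wsum} with $W=1$.

For $u\geq0$ and large $j$, we have
\begin{equation}\label{eq:Gbounds}
 G_1(u,x)\leq\frac C{1+u},\qquad G_j(u,x)\geq\frac{e^{-C\sqrt j}}{1+u}.
\end{equation}
The first bound uses $\Pp(Y<-u/2)\leq C/(1+u)$. The second follows by restricting to $\sqrt j<Y\leq2\sqrt j$. The sequence $(G_j(u,x))_j$ is a mixture of decreasing geometric sequences, so it is decreasing and log-convex. Thus $(G_j/G_{j+1})^{j-1}\leq G_1/G_j\leq e^{C\sqrt j}$, which is the first part of \eqref{eq:regular}.

In $\partial_uG_j$, the terms that do not contain $\psi'$ are $O(jG_j)$. The remaining term is at most $Ce^{-cj}\Pp(u+Y\leq z_0+1)\leq Ce^{-cj}/(1+u)$. This is $O(G_j)$ by \eqref{eq:Gbounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(iii)]
Put $M=\lceil\exp(k^{1/4})\rceil$ and $I=N_{M-1}$. Then $M$ grows faster than every power of $k$, while $\log M=o(\sqrt k)$.

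\emph{Visits before $M$.} By \eqref{eq:upper} and \eqref{eq:Wsum}, successive conditioning gives $\E\binom Ij\leq(C\log M)^j$. Hence $\E[(1+c/\log M)^I]\leq2$, and
\begin{equation}\label{eq:early}
 \Pp(I>k/2)\leq2e^{-ck^{3/4}}.
\end{equation}
We also need a bound on the event of a later visit. We have $v(m,n)\geq cn^{2a}m^{1-2a}$ for $m\leq n/2$, and $v(m,n)\geq n-m$ always. Therefore
\[
 \sum_{m<M\wedge n}\frac{m^{-2a}}{v(m,n)}\leq Cn^{-2a}\log M,\qquad n\geq2.
\]
Start from $\Pp(S_m\in F)\leq Cm^{-2a}$, and apply \eqref{eq:upper} and this inequality $j$ times. For $n\geq M$ and $j\geq1$, this gives $\E[\binom Ij;S_n\in F]\leq(C\log M)^jn^{-2a}$. By the binomial theorem, for every fixed $A>0$,
\begin{equation}\label{eq:earlybridge}
 \E[e^{AI/\sqrt k}-1;\,S_n\in F]=O(k^{-1/4})\,n^{-2a}\qquad\text{uniformly in }n\geq M.
\end{equation}

\emph{Visits after $M$.} Let $\tau_i$ be the time of the $i$th visit to $F$. For $1\leq i\leq k$, set
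\[
 V_i=H_{k-i+1}(\log\tau_i,S_{\tau_i})\ind_{\{\tau_i<\infty\}}.
\]
On $\{\tau_i<\infty\}$, the definition of the potential gives
\[
 \E[Ug_j(\tau_{i+1})\ind_{\{\tau_{i+1}<\infty\}}\mid\F_{\tau_i}]=Ug_j(\tau_i)-g_j(\tau_i,S_{\tau_i}).
\]
Let $0\leq\ell<i<k$. The event $\{I=\ell\}$ belongs to $\F_{\tau_i}$ and implies $\tau_i\geq M$. Integrate the identity over this event, with $j=k-i$. Use \eqref{eq:harmonic} on both sides, together with $H_j-G_j=H_{j+1}\geq H_j/2$. Bad times contribute at most $C\sum_{m\geq M}\log(m+1)\,\Pp(m\text{ is bad})$. We obtain
\[
 \E[V_{i+1};I=\ell]=\{1+O(k^2M^{-\eps'})\}\,\E[V_i;I=\ell]+O(e^{-M^\eps}).
\]
Since $k^3M^{-\eps'}\to0$, this can be iterated from $i=\ell+1$ to $i=k-1$.

At one end, $H_1(u,x)\to1$ as $u\to\infty$, so $V_k=(1+o(1))\ind_{\{N\geq k\}}$ on $\{I=\ell\}$. At the other end, $\tau_{\ell+1}$ is the first visit at or after $M$, and \eqref{eq:harmonic} replaces $V_{\ell+1}$ by $Ug_{k-\ell}(\tau_{\ell+1})$. Summing over $\ell\leq k/2$ and using \eqref{eq:early} yields
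\[
 \Pp(N\geq k)=(1+o(1))\sum_{n\geq M}\E[g_{k-I}(n,S_n);\,S_n\in F,\,I\leq k/2]+O(e^{-ck^{3/4}}).
\]
By \eqref{eq:regular}, there is a constant $A$ such that, for large $k$,
\[
 |g_{k-I}\ind_{\{I\leq k/2\}}-g_k|\leq(e^{AI/\sqrt k}-1)g_k.
\]
By \eqref{eq:earlybridge} and \eqref{eq:llt}, the last sum therefore equals
\[
 f(0)\sum_{y\in F}\sum_{n\geq M}n^{-2a}G_k(\log n,y)\{\chi_n(y)+o(1)\},
\]
where the error is uniform in $n$. The logarithmic derivative of $t^{-2a}G_k(\log t,y)$ is $O(k/M)$ on $[M,\infty)$, again by \eqref{eq:regular}. We may thus pass to an integral:
\begin{equation}\label{eq:reduced}
 \Pp(N\geq k)=(1+o(1))f(0)\,\mathcal I_k+O(e^{-ck^{3/4}}),\qquad
 \mathcal I_k=\int_{\log M}^\infty e^{-\delta u}\sum_{y\in F}G_k(u,y)\dd u.
\end{equation}

\emph{The integral.} Tonelli's theorem, the normalization in \eqref{eq:eigen} and the substitution $z=u+Y$ give
\[
 \mathcal I_k=\int_{z_0}^\infty\frac{\nu\,\omega_k(z)}{\lambda(z)}\,e^{-\delta z}R(z-\log M)\dd z,\qquad R(t)=\E[e^{\delta Y};Y\leq t].
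\]
Integration by parts and \eqref{eq:Ytail} show that $R(t)\sim c_\delta t^\delta$. Since $\omega_k(z)\leq e^{-ck/z}$, the complement of $[u_k/K,Ku_k]$ contributes $O(e^{-3\delta u_k})$ if $K$ is a large constant. Uniformly on this interval, $R(z-\log M)\sim c_\delta z^\delta$ and $\nu/\lambda(z)\sim1/(\kappa z)$. Moreover, since $k=\kappa\nu\delta u_k^2$,
\[
 \log\omega_k(z)=-\frac k{\lambda(z)}-\frac k{2\lambda(z)^2}+o(1)
 =-\frac{\delta u_k^2}z+\frac{\delta u_k^2}{z^2}\Bigl(\frac{b_F}\kappa-\frac1{2\kappa\nu}\Bigr)+o(1).
\]
The function $\delta(z+u_k^2/z)$ attains its minimum $2\delta u_k$ at $z=u_k$, with second derivative $2\delta/u_k$. Laplace's method gives
\[
 \mathcal I_k\sim\frac{c_\delta}\kappa\,u_k^{\delta-1}
 \exp\Bigl\{\delta\Bigl(\frac{b_F}\kappa-\frac1{2\kappa\nu}\Bigr)\Bigr\}\sqrt{\frac{\pi u_k}\delta}\;e^{-2\delta u_k}.
\]
This dominates the additive error in \eqref{eq:reduced}, and the theorem follows.
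\end{proof}

\section{The exponential rate in higher dimensions}\label{sec:high}
Let $d\geq3$ and $F=\{0\}$. Write $\rho_-$ and $\rho_+$ for the lower and upper limits of $\Pp(N\geq k)^{1/k}$. The first lemma reduces the problem to times of order $k$.

\begin{lemma}\label{lem:linear}
We have $\rho_0\leq\rho_-\leq\rho_+<1$. Suppose that $\varrho\geq\rho_0$ and that
\begin{equation}\label{eq:criterion}
 \Pp(N_n\geq j)\leq e^{o(n)}\varrho^{\,j}\qquad\text{uniformly in }j\geq0.
\end{equation}
Then $\rho_+\leq\varrho$.
\end{lemma}
\begin{proof}
The bound \eqref{eq:upper} gives $\E\binom Nj\leq C^j$, and hence $\rho_+<1$. By \eqref{eq:coupling} and \eqref{eq:upper}, on $\{S_m=0\}$ and for every $J\geq1$,
\[
 |\Pp(T>m\mid\F_m)-\rho_0|\leq CJ(\Delta_m+J/m)+CJ^{-1/2}.
\]
Fix $0<\eta<\min\{\rho_0/2,1-\rho_0\}$. There is $\eta'>0$ such that the left side is at most $\eta$ whenever $m$ is large and $\Delta_m\leq\eta'$. By Lemma~\ref{lem:empirical}, there is an integer $K$ such that $\Pp(\sup_{m\geq Kk}\Delta_m>\eta')\leq(\rho_0/4)^k$ for large $k$.

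For $A\in\F_{Kk}$, let $x_i(A)=\Pp(A,\ N-N_{Kk}\geq i)$. Conditioning at the $i$th return after $Kk$ gives, for large $k$,
\[
 |x_{i+1}(A)-\rho_0x_i(A)|\leq\eta\,x_i(A)+(\rho_0/4)^k,\qquad i\geq1.
\]
If $A$ is the whole space, $x_1(A)=\Pp(T>Kk)$ decays only polynomially, by Theorem~\ref{thm:last}. Iteration yields $\rho_-\geq\rho_0-\eta$. Taking $A=\{N_{Kk}=j\}$ instead yields
\[
 \Pp(N\geq k)\leq\Pp(N_{Kk}\geq k)+\sum_{j<k}\Pp(N_{Kk}=j)(\rho_0+\eta)^{k-j-1}+k^2(\rho_0/4)^k.
\]
Under \eqref{eq:criterion}, this gives $\rho_+\leq\varrho+\eta$. Let $\eta\downarrow0$.
\end{proof}

Call a possible sequence of initial steps a \emph{word}. Cut a word of length $t$ into blocks at times $0=t_0<\cdots<t_b=t$, with gaps at most $w$. Let $c_i(e)$ count the steps equal to $e$ in block $i$. The probabilities $q_l(e)$ are bounded below, and $|q_l-q_{t_i}|\leq C\min\{1,w/l\}$ for $l\geq1$ in $[t_{i-1},t_i]$. Summing over $l$ gives
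\begin{equation}\label{eq:blocks}
 \log\Pp(\text{word})=\Phi+O\bigl(w\log(2+t/w)\bigr),\qquad
 \Phi=\sum_{i=1}^b\sum_{e\in\EE}c_i(e)\log q_{t_i}(e).
\end{equation}
The quantity $\Phi$ depends only on the counts $(c_i)$.

\begin{lemma}\label{lem:dilation}
The bound \eqref{eq:criterion} holds with $\varrho=\rho_-$.
\end{lemma}
\begin{proof}
Let $n\geq2$, $w=\lceil\sqrt n\rceil$ and $b_*=3w$. Since $\rho_->0$, we may assume that $j>b_*$ and $\Pp(N_n\geq j)>0$. The event $\{N_n\geq j\}$ is the disjoint union of the words of length at most $n$ that end at their $j$th return. Cut each such word at the multiples of $w$, and also at the first and last zero in each resulting closed interval. This gives at most $b_*$ blocks.

Call a block a loop if the walk is at zero at both of its ends. Any other block contains at most one return. Let $z_i$ be the number of returns in block $i$ if it is a loop, and zero otherwise. Then $\sum_iz_i\geq j-b_*$. The \emph{type} of the word is the sequence $(c_i,z_i)_i$, and there are $e^{O(\sqrt n\log n)}$ types.

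Choose a type of maximal probability. Let $\mathcal W_i$ be the set of $i$th blocks of words of this type, and put $\Theta=e^\Phi\prod_i|\mathcal W_i|$. By \eqref{eq:blocks},
\[
 \Pp(N_n\geq j)\leq\Theta\,e^{C\sqrt n\log n}.
\]
For an integer $L\geq1$, concatenate $L$ elements of $\mathcal W_1$, then $L$ elements of $\mathcal W_2$, and so on. This produces $\prod_i|\mathcal W_i|^L$ distinct words of equal length. At time $Lt_i$, each has empirical law $\mu_{t_i}$ and position $LS_{t_i}$, where $\mu_{t_i}$ and $S_{t_i}$ refer to the original type. In particular, loops still start and end at zero, so each new word has at least $L(j-b_*)$ returns. Apply \eqref{eq:blocks} with the cut times $Lt_i$:
\[
 \Pp(N\geq L(j-b_*))\geq\Theta^Le^{-CL\sqrt n\log n}.
\]
Take $L=\lceil k/(j-b_*)\rceil$ and let $k\to\infty$. We obtain $\rho_-^{\,j-b_*}\geq\Theta e^{-C\sqrt n\log n}$, which proves the lemma.
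\end{proof}

For weak memory we need an estimate on simple random walk. Write $\E_x^0$ for its expectation when started at $x$.

\begin{lemma}\label{lem:pinned}
Let $\mu$ be uniform on the unit vectors. For all $x\in\Z^d$, $t\geq1$ and $z\in\R^{\EE}$,
\[
 \E_x^0[\rho_0^{-N_t};\,\zeta_t=z]\leq Ct^3e^{-|z|^2/(4t)}.
\]
\end{lemma}
\begin{proof}
We may assume that $\sum_ez_e=0$. Put $h=z/(2t)$, and give a step $e$ the weight $\omega_e=e^{h_e-|h|^2}/(2d)$. The weight of a path is the product of the weights of its steps. Hoeffding's lemma gives $(2d)^{-1}\sum_ee^{2h_e}\leq e^{2|h|^2}$. Hence $\sum_e\omega_e^2\leq1/(2d)$. With $\mathbf e_1,\ldots,\mathbf e_d$ the coordinate vectors, it follows that
\[
 \sum_e\omega_e\leq1,\qquad\frac1d\sum_{i=1}^d\omega_{\mathbf e_i}\omega_{-\mathbf e_i}\leq\frac1{4d^2}.
\]
By the multinomial formula, the total weight of the closed paths from the origin is
\[
 \int_0^\infty e^{-s}\prod_{i=1}^dI_0\bigl(2s\sqrt{\omega_{\mathbf e_i}\omega_{-\mathbf e_i}}\bigr)\dd s,
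\]
where $I_0$ is the modified Bessel function. We have $I_0(\sqrt y)=\prod_l(1+y/j_l^2)$, where the $j_l$ are the positive zeros of the Bessel function $J_0$. Thus $\log I_0(\sqrt y)$ is increasing and concave. By Jensen's inequality, the total weight is at most
\[
 \int_0^\infty e^{-s}I_0(s/d)^d\dd s=\frac1{1-\rho_0}.
\]
The renewal identity now bounds the total weight of the excursions from the origin by $\rho_0$.

A path of length $t$ with $N_t=\ell\geq1$ consists of an initial piece, $\ell-1$ excursions and a final piece. The paths of any given length and starting point have total weight at most one. Summing over $\ell$ and the lengths of the two end pieces gives
\[
 \E_x^0[\rho_0^{-N_t}e^{h\cdot\zeta_t-t|h|^2}]\leq1+t^3/\rho_0.
\]
On $\{\zeta_t=z\}$, the exponent $h\cdot\zeta_t-t|h|^2$ equals $|z|^2/(4t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Lemmas~\ref{lem:linear} and~\ref{lem:dilation} give $\rho_-=\rho_+\in[\rho_0,1)$. Now consider the ERW.

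Let $n=w^2$ with $w\geq2$, and put $z_i=\zeta_{iw}-\zeta_{(i-1)w}$ for $1\leq i\leq w$, where $\zeta_0=0$. Use \eqref{eq:blocks} with $t_i=iw$. Here
\[
 c_i=w\mu+z_i,\qquad \log(2d\,q_{iw}(e))\leq\frac{2da\,\zeta_{iw}(e)}{iw},\qquad\mu\cdot\zeta_{iw}=0.
\]
Up to $O(w\log w)$, the log-likelihood ratio of the first $n$ steps with respect to simple random walk is therefore at most
\[
 \frac{2da}w\sum_{i=1}^wz_i\cdot\frac{z_1+\cdots+z_i}i\leq\frac{4da}w\sum_{i=1}^w|z_i|^2,
\]
by the Cauchy--Schwarz and Hardy inequalities. Apply Lemma~\ref{lem:pinned} to each block and sum over the $e^{O(w\log w)}$ possible sequences $(z_i)$. If $4da\leq1/4$, we get $\E[\rho_0^{-N_n}]\leq e^{O(w\log w)}$. Markov's inequality and monotonicity in $n$ give \eqref{eq:criterion} with $\varrho=\rho_0$. Hence $\rho(a)=\rho_0$ for $a\leq1/(16d)$.

For the lower bound, put $\beta=a+(1-a)/d$. As long as the walk stays on the axis of its first step, the two steps along this axis have probabilities $\beta/2\pm a|S_l|/(2l)$. Fix $L\geq2$, and consider words made of $k$ excursions on this axis, each of length at most $L$. Along them $|S_l|\leq L$. Such a word of length $t$ thus has probability at least $c_Lk^{-C_L}(\beta/2)^t$. Let $\phi_t$ be the probability that simple random walk on $\Z$ first returns at time $t$. Fixing the first excursion and summing over the others gives $\rho(a)\geq\sum_{t\leq L}\phi_t\beta^t$. As $L\to\infty$, this sum tends to $1-\sqrt{1-\beta^2}$.
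\end{proof}

\section{Further questions}
For $d\geq3$, Theorem~\ref{thm:high} describes the number of returns only on the exponential scale. We do not know the subexponential correction, or whether $\{a:\rho(a)=\rho_0\}$ is an interval. For the ERW in high dimensions, our bounds place the first departure from $\rho_0$ between the orders $1/d$ and $1/\sqrt d$. In the plane, it would be interesting to describe how the tail $\kappa\nu/k$ turns into a stretched exponential when $a-1/2$ tends to zero with $k$. Unbounded steps and negative reinforcement are not covered here.

\appendix
\section{Auxiliary estimates}\label{app}
The first proof uses the forest representation of \citet{Kursten} and its standard embedding in a Yule process, as in \citet{Businger}. \citet{PQ} bound transition probabilities by means of the isolated vertices of this forest. To reach the scale $v(m,n)$ when $a\geq1/2$, we use clusters whose size is adapted to the frequency.

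\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $\Psi$ be the modulus to be bounded, and write $v=v(m,n)$. For a fresh step $j\in(m,n]$, let $K_j$ be the size at time $n$ of its cluster, which consists of $j$, its copies, their copies, and so on. Condition on $\F_m$ and on all the choices of whether and what to copy after time $m$. Then $S_n$ is a constant plus $\sum_jK_jX_j$, with independent $X_j$ of law $\mu$. The modulus of the characteristic function of $\mu$ is $\mathbb L^*$-periodic, equals one only on $\mathbb L^*$, and has a nondegenerate maximum there. It is therefore at most $e^{-c\|\theta\|^2}$, so
\begin{equation}\label{eq:clusterbound}
 \Psi\leq\E\exp\Bigl\{-c\sum_j\|K_j\theta\|^2\Bigr\}.
\end{equation}
Fix $c_0>0$ such that $\|K\theta\|=K\|\theta\|$ for all positive integers $K$ with $K\|\theta\|\leq c_0$.

We claim that there is a constant $A$ with the following property. Let $m\leq l'<l\leq n$ and $l\leq2l'$. Outside an event of probability $Ce^{-c(l-l')}$, at least $c(l-l')$ fresh steps $j\in(l',l]$ satisfy
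\begin{equation}\label{eq:window}
 A^{-1}(n/l)^a\leq K_j\leq A(n/l)^a,
\end{equation}
and we may require $K_j=1$ if $l=n$.

Indeed, a step $j\in(l',l]$ is fresh and still uncopied at time $l$ with probability $(1-a)\prod_{i=j}^{l-1}(1-a/i)\geq c$. The number of these singletons is a function of $l-l'$ independent choices, each of which changes it by at most three. By the bounded differences inequality, there are at least $c(l-l')$ singletons outside an event of the stated probability.

From step $l$ onwards, let every step produce children at rate one, each child being a copy with probability $a$ and fresh otherwise. The jump chain has the law of our forest. The time needed to reach $n$ steps is a sum of independent exponential variables of rates $l,\ldots,n-1$. Its mean is within one of $t=\log(n/l)$. Chernoff's bound with parameter $\pm l/4$ shows that this time lies in $[t-2,t+2]$, except with probability $2e^{-l/8}$. The clusters of the singletons grow as independent Yule processes of rate $a$, whose size at time $s$ is geometric with mean $e^{as}$. For large $A$, each has probability at least $1/2$ of having size at least $e^{at}/A$ at time $(t-2)_+$ and at most $Ae^{at}$ at time $t+2$. Monotonicity of the sizes and a binomial tail bound prove the claim.

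Take first $l=n$ and $l'=\max\{m,\lceil n/2\rceil\}$. Since $\|\theta\|$ is bounded, \eqref{eq:clusterbound} gives
\begin{equation}\label{eq:singletons}
 \Psi\leq Ce^{-c(n-m)\|\theta\|^2}.
\end{equation}
This suffices if $a<1/2$ or $n\leq16m$, because then $v\leq C(n-m)$. Assume from now on that $n>16m$.

Let $a>1/2$, so that $v\asymp m(n/m)^{2a}$. If $A\|\theta\|>c_0$, then \eqref{eq:singletons} gives $\Psi\leq Ce^{-cn}$, which suffices since $v\leq Cn^2$. Otherwise, let $l$ be the least integer in $[2m,n]$ with $A(n/l)^a\|\theta\|\leq c_0$, and put $l'=\lceil l/2\rceil$. By \eqref{eq:clusterbound} and \eqref{eq:window},
\[
 \Psi\leq C\exp\{-c\,l\,(n/l)^{2a}\|\theta\|^2\}.
\]
If $l=2m$, this is at most $Ce^{-cv\|\theta\|^2}$. If $l>2m$, minimality gives $(n/l)^a\|\theta\|\geq c$, so $\Psi\leq Ce^{-cl}$. This suffices because $v\|\theta\|^2\leq Cn^{2a}\|\theta\|^2\leq Cl^2$.

Finally let $a=1/2$, so that $v=n\log(n/m)$ and $(v\|\theta\|^2)^{1/3}\leq C\sqrt n$. If $An^{1/4}\|\theta\|>c_0$, then \eqref{eq:singletons} gives $\Psi\leq Ce^{-c\sqrt n}$. Otherwise, put $l_0=\lceil\sqrt{mn}\rceil$ and apply the claim to all the windows $(2^il_0,2^{i+1}l_0]$, $i\geq0$, contained in $(m,n]$. There are at least $c\log(n/m)$ of them. Outside an event of total probability $Ce^{-c\sqrt n}$, each contributes at least $cn\|\theta\|^2$ to the sum in \eqref{eq:clusterbound}. Hence $\Psi\leq e^{-cv\|\theta\|^2}+Ce^{-c\sqrt n}$.
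\end{proof}

\begin{proof}[Proof of \eqref{eq:fractional}]
Moment sequences of this product form are familiar from \citet{BY}; we argue directly. Put $\mathcal M(s)=\E[\Lambda^s]$ and
\[
 \varpi(\mathrm dt)=\sqrt{\delta/(2\pi)}\;t^{-1/2}(1-t^\delta)^{-1/2}\dd t,\qquad0<t<1.
\]
The beta integral \eqref{eq:beta} gives $\int t^{(s-1)/2}\varpi(\mathrm dt)=\varphi(s)/s$ for all real $s\geq1$. Consider the measure $\Pp(\Lambda>z)\dd z$ on $[0,\infty)$, and the image of $\varpi\otimes\operatorname{Law}(\Lambda)$ under $(t,x)\mapsto\sqrt t\,x$. Their moments of order $s-1$ are $\mathcal M(s)/s$ and $\mathcal M(s-1)\varphi(s)/s$. These agree for integers $s\geq1$. Both measures have exponential moments, so they coincide. Thus $\mathcal M(s)=\varphi(s)\mathcal M(s-1)$ for all real $s\geq1$, and
\[
 \mathcal M(\delta)=\frac{\mathcal M(n+\delta)}{\mathcal M(n)}\prod_{i=1}^n\frac{\varphi(i)}{\varphi(i+\delta)}.
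\]
By log-convexity, the first factor lies between $\varphi(n)^\delta$ and $\varphi(n+1)^\delta$. Both are asymptotic to $n^{\delta/2}$. The limit is positive and finite because $\E[\Lambda]=\varphi(1)\in(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
Size-biasing a gamma variable of scale one adds an independent standard exponential variable to it. Applying this to $Z_i$ gives
\[
 \E\Bigl[\frac{Z_i-\delta}{\delta i}\,\omega(u+Y)\Bigr]=\int_0^\infty\{G(u+s)-G(u)\}\,\delta e^{-\delta is}\dd s.
\]
Sum over $i$. On the left we use convergence in $L^2$, and on the right the bound $|G(u+s)-G(u)|\leq s\sup|\omega'|$. Since $\sum_i\delta e^{-\delta is}=\delta/(e^{\delta s}-1)$, this proves \eqref{eq:diagonal}.

Write $Y=Z_1/\delta+Y'$. The variable $Y'$ is independent of $Z_1$ and has exponential moments of every order less than $2\delta$. Moreover,
\[
 \E[e^{\delta Y'}]=\delta^{-\delta}e^{-\delta}\prod_{i\geq2}(1-1/i)^{-\delta}e^{-\delta/i}=\delta^{-\delta}e^{-\gamma\delta}.
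\]
The gamma tail satisfies $\Pp(Z_1/\delta>t)\sim(\delta t)^{\delta-1}e^{-\delta t}/\Gamma(\delta)$. Hence, for each $s\in\R$, the ratio $\Pp(Z_1/\delta>t-s)/\Pp(Z_1/\delta>t)$ tends to $e^{\delta s}$ as $t\to\infty$, and it is bounded by $C(1+s_+)e^{\delta s_+}$. Dominated convergence gives $\Pp(Y>t)\sim\E[e^{\delta Y'}]\,\Pp(Z_1/\delta>t)$, which is \eqref{eq:Ytail}.
\end{proof}

\end{document}
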